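\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theoremm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bb}{\mathfrak b}
\newcommand{\dd}{\mathfrak d}
\newcommand{\one}{\mathbf 1}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\res}{{\restriction}}

\title[Ascoli $\aleph_0$-spaces are $k_\R$-spaces]{Ascoli
$\aleph_0$-spaces are $k_\R$-spaces,\\ but countable Ascoli groups need not be}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Tychonoff space $X$ is Ascoli if the compact subsets of $C_k(X)$ are
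equicontinuous. We prove that $C_k(X)$ is then sequentially complete, and
that the converse holds when $X$ is perfectly normal. It follows that
every Ascoli $\aleph_0$-space and every stratifiable Ascoli space is a
$k_\R$-space. On the other hand, we construct in ZFC a countable
precompact group which is Ascoli and is not a $k_\R$-space. These results
settle both parts of a problem of Banakh and Gabriyelyan. We also find a
sequentially Ascoli $\aleph_0$-space which is not Ascoli, thus answering a
question of Gabriyelyan.
\end{abstract}

\maketitle

\textit{AMS Subj. Class. (2020):}
{\small 54D50; 54C35; 54E20; 54H11; 03E17}

\section{Introduction}

The classical Ascoli theorem says that if $X$ is a $k$-space, then every
compact subset of $C_k(X)$, the space of continuous real functions on $X$
with the compact-open topology, is equicontinuous. Noble \cite{Nob}
extended it to $k_\R$-spaces, which are exactly the spaces $X$ for which
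$C_k(X)$ is complete. Banakh and Gabriyelyan \cite{BG} gave the name
\emph{Ascoli spaces} to all spaces that satisfy the conclusion of the
theorem.

Noble's condition is not necessary in general. An Ascoli space which is
not a $k_\R$-space appears in \cite[Example~6.7]{BG}, and $C_p(\omega_1)$
is another one \cite{GGKZ}. The two properties do coincide, however, for
the spaces $C_k(M)$ with $M$ metrizable and for the unit balls of Banach
spaces in the weak topology \cite{GKP}. Since neither of the above
counterexamples has a countable network, one is led to the following
question, which is Problem~6.8 of \cite{BG}.

\begin{question}\label{Q:BG}
Does there exist an Ascoli space which is not a $k_\R$-space and is
(a)~cosmic, or even (b)~an $\aleph_0$-space?
\end{question}

So far part (a) has been answered only under additional axioms.
Gabriyelyan and Reznichenko \cite{GR} obtained from the Continuum
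Hypothesis an example of the form $C_p(Z)$, with $Z$ separable and
metrizable. Later Gabriyelyan, Osipov, and Reznichenko
\cite[Example~2.8]{GOR} used Martin's Axiom to produce a countable Boolean
group which is $\kappa$-Fr\'echet--Urysohn, hence Ascoli, and is not a
$k_\R$-space. To our knowledge, part (b) has not been decided in any model
of set theory.

One may also require equicontinuity only of the convergent sequences in
$C_k(X)$, in which case $X$ is called \emph{sequentially Ascoli}. This is
a weaker property, but it is reasonable to expect the difference to
disappear when sequences determine the topology of the compact subsets of
$C_k(X)$. Gabriyelyan \cite[Problem~2.22]{Gab2} asked whether it does.

\begin{question}\label{Q:G}
Suppose that the compact subsets of $C_k(X)$ are metrizable, as they are
when $X$ is cosmic. If $X$ is sequentially Ascoli, must it be Ascoli?
\end{question}

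We answer these questions in ZFC. The answer to Question~\ref{Q:BG}\,(b)
is negative (Theorem~\ref{T:kR}), the answer to Question~\ref{Q:BG}\,(a)
is positive, even for countable groups (Theorem~\ref{T:group}), and the
answer to Question~\ref{Q:G} is negative (Theorem~\ref{T:Erdos}). The
first and the last of these rest on one general fact: the Ascoli property
of $X$ always forces $C_k(X)$ to be sequentially complete.

\section{Notation}

All spaces are Tychonoff. A function on $X$ is \emph{$k$-continuous} if
its restrictions to compact sets are continuous, and $X$ is a
\emph{$k_\R$-space} if all $k$-continuous real functions on $X$ are
continuous. The space $X$ is \emph{Ascoli} if every compact subset of
$C_k(X)$ is equicontinuous. The definition in \cite{BG} speaks of even
continuity, which for compact subsets of $C_k(X)$ amounts to the same
thing. We call $X$ \emph{$\kappa$-Fr\'echet--Urysohn} if every point in the
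closure of an open set $U\subset X$ is the limit of a sequence in $U$. An
indexed family of sets is \emph{compact-finite} if each compact set meets
only finitely many of its members.

A family $\mathcal N$ of subsets of $X$ is a \emph{$k$-network} if,
whenever $K\subset U$ with $K$ compact and $U$ open, some finite union of
members of $\mathcal N$ lies between $K$ and $U$. A space is \emph{cosmic}
if it has a countable network, an \emph{$\aleph_0$-space} if it has a
countable $k$-network \cite{Mi66}, and an \emph{$\aleph$-space} if it has
a $\sigma$-locally finite $k$-network. Cosmic spaces are Lindel\"of and
perfectly normal, and their compact subsets are metrizable.

Following Lutzer \cite{Lut}, we say that $X$ is
\emph{$k$-semistratifiable} if one can assign to each open set $U$ an
increasing sequence of closed sets $F(n,U)\subset U$ in such a way that
\begin{enumerate}
\item[(S1)] $F(n,U)\subset F(n,V)$ whenever $U\subset V$;
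\item[(S2)] every compact subset of $U$ is contained in some $F(n,U)$.
\end{enumerate}
Every $\aleph$-space has this property. Indeed, by regularity it has a
$k$-network $\bigcup_n\mathcal N_n$ of closed sets with each
$\mathcal N_n$ locally finite, and we may take for $F(n,U)$ the union of
those members of $\mathcal N_0\cup\dots\cup\mathcal N_n$ that lie in $U$.
Stratifiable spaces are $k$-semistratifiable and paracompact. See
\cite{Gru} for these classes of spaces.

For functions $f,g$ from a countable set to $\omega$, we write $f\leq^*g$
or $f<^*g$ if the corresponding inequality holds at all but finitely many
points. The cardinals $\bb$ and $\dd$ are the least sizes of an unbounded
and of a cofinal subset of $(\omega^\omega,\leq^*)$, respectively. Recall
that $\bb$ is regular and $\omega<\bb\leq\dd$ (see \cite{Bla}). The
characteristic function of a set $A$ is $\one_A$, and powers of the group
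$\Z_2=\{0,1\}$ carry the product topology.

\section{The results}

Our starting point is that a part of the completeness assumed in Noble's
theorem is necessary for its conclusion (see Theorems~\ref{T:seq}
and~\ref{T:char}):

\begin{theoremm}\label{A}
If $X$ is an Ascoli space, then $C_k(X)$ is sequentially complete. A
perfectly normal space $X$ is Ascoli if and only if $C_k(X)$ is
sequentially complete.
\end{theoremm}

The proof realizes suitable $k$-continuous functions as suprema of compact
families of continuous functions, parametrized by the unit ball of a
Hilbert space. In a normal $k$-semistratifiable space, every bounded
$k$-continuous function is the limit of a Cauchy sequence in $C_k(X)$.
This gives the next result (see Theorem~\ref{T:kR}):

\begin{theoremm}\label{B}
A normal $k$-semistratifiable space is Ascoli if and only if it is a
$k_\R$-space. This applies, in particular, to $\aleph_0$-spaces, to normal
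$\aleph$-spaces, and to stratifiable spaces.
\end{theoremm}

One cannot replace ``$k_\R$-space'' with ``$k$-space'' here, because of
Michael's example \cite{Mi73} of an $\aleph_0$-space which is a
$k_\R$-space and not a $k$-space. Nor does Theorem~\ref{B} extend to
cosmic spaces, since we can eliminate Martin's Axiom from the example in
\cite{GOR} (see Theorem~\ref{T:group}):

\begin{theoremm}\label{C}
There is a countable precompact Boolean group which is
$\kappa$-Fr\'echet--Urysohn, and therefore Ascoli, but is not a
$k_\R$-space.
\end{theoremm}

The group is obtained by one construction if $\bb<\dd$ and by another if
$\bb=\dd$.

Finally, convergent sequences cannot do the work of the compact families
used for Theorem~\ref{A}. The complete Erd\H{o}s space, retopologized by
its clopen sets, shows this (see Theorem~\ref{T:Erdos}):

\begin{theoremm}\label{D}
There is a zero-dimensional $\aleph_0$-space which is sequentially Ascoli
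but not Ascoli. Moreover, every compact-finite family of closed subsets of
this space is locally finite.
\end{theoremm}

In the terminology of \cite{Ban}, the last assertion says that the space
contains no $\mathsf{Cld}$-fan. Strict $\mathsf{Cld}$-fans are the basic
obstruction to the Ascoli property studied there, and Theorem~\ref{D}
shows that they are not the only one, even among $\aleph_0$-spaces.

\section{The Ascoli property and completeness of $C_k(X)$}

The following lemma is the key to Theorems~\ref{A} and~\ref{B}.

\begin{lemma}\label{L:key}
Let $X$ be an Ascoli space and $(g_n)_{n\in\omega}$ an increasing sequence
of continuous functions converging pointwise to a $k$-continuous function
$g\colon X\to\R$. Then $g$ is continuous.
\end{lemma}

\begin{proof}
Subtracting $g_0$, we may assume that $g_0=0$. It suffices to prove that
$\min(g,c)$ is continuous for every constant $c>0$. Replacing $g_n$ with
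$\min(g_n,c)$, we may therefore also assume that $g\leq c$.

The functions $\psi_n=\sqrt{g_{n+1}-g_n}$ are continuous and
$\sum_n\psi_n^2=g$. Let
\[
B=\Bigl\{a\in\R^\omega: \sum_n a_n^2\leq1\Bigr\},
\]
a compact subspace of $\R^\omega$, and put $f_a=\sum_n a_n\psi_n$ for
$a\in B$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{E:tail}
\Bigl|f_a(x)-\sum_{n<m}a_n\psi_n(x)\Bigr|\leq
\Bigl(\sum_{n\geq m}a_n^2\Bigr)^{1/2}\bigl(g(x)-g_m(x)\bigr)^{1/2}
\end{equation}
for all $a\in B$, $x\in X$, and $m\in\omega$.

We use this estimate twice. First fix $a\in B$. The first factor on the
right tends to zero as $m\to\infty$, and the second is at most $\sqrt c$.
So the series defining $f_a$ converges uniformly on $X$, and $f_a$ is
continuous. Next fix a compact set $K\subset X$. The first factor is at
most $1$, and the second tends to zero uniformly on $K$, by Dini's
theorem. Thus the mapping $a\mapsto f_a\res K$ of $B$ to the Banach space
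$C(K)$ is the uniform limit of the continuous mappings
$a\mapsto\sum_{n<m}a_n\psi_n\res K$.

It follows that $a\mapsto f_a$ is a continuous mapping of $B$ to $C_k(X)$.
Its image is compact, hence equicontinuous, and so the function
$\sup_{a\in B}f_a$ is continuous. This supremum equals
$(\sum_n\psi_n^2)^{1/2}=\sqrt g$.
\end{proof}

\begin{theorem}\label{T:seq}
If $X$ is an Ascoli space, then $C_k(X)$ is sequentially complete.
\end{theorem}

\begin{proof}
A Cauchy sequence $(f_n)$ in $C_k(X)$ converges uniformly on compact sets
to a function $f\colon X\to\R$. We have to show that $f$ is continuous at
a given point $x_0$. Put
\[
h_n=f_n-f_n(x_0)\quad\text{and}\quad g_n=\max_{i\leq n}|h_i|.
\]
The sequence $(h_n)$ is Cauchy in $C_k(X)$. So is $(g_n)$, because
\[
0\leq g_m-g_n\leq\max_{n\leq i\leq m}|h_i-h_n|\quad\text{for } m\geq n.
\]
Hence $g=\sup_n g_n$ is finite and $k$-continuous, and Lemma~\ref{L:key}
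shows that it is continuous. Since $g(x_0)=0$ and $|f-f(x_0)|\leq g$, the
function $f$ is continuous at $x_0$.
\end{proof}

In the other direction we have a simple sufficient condition. Its two
special cases listed below are due to Noble \cite{Nob} and Gabriyelyan
\cite{Gab1}.

\begin{lemma}\label{L:lsc}
If every lower semicontinuous $k$-continuous function $X\to\R$ is
continuous, then $X$ is Ascoli. In particular, $k_\R$-spaces and
$\kappa$-Fr\'echet--Urysohn spaces are Ascoli.
\end{lemma}

\begin{proof}
Given a nonempty compact set $\mathcal K\subset C_k(X)$ and $x_0\in X$,
let
\[
g(x)=\sup\{|f(x)-f(x_0)|: f\in\mathcal K\}.
\]
This function is finite and lower semicontinuous. It is $k$-continuous
because the restrictions of the members of $\mathcal K$ to a compact set
$K$ form a compact, hence equicontinuous, subset of $C(K)$. So $g$ is
continuous at $x_0$, which means that $\mathcal K$ is equicontinuous at
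$x_0$.

The hypothesis obviously holds in $k_\R$-spaces. Suppose that $X$ is
$\kappa$-Fr\'echet--Urysohn and $g$ is lower semicontinuous and
$k$-continuous. If $x$ lies in the closure of $\{g\geq r\}$ and $s<r$,
then $x$ is the limit of a sequence in the open set $\{g>s\}$, whence
$g(x)\geq s$. Thus all the sets $\{g\geq r\}$ are closed, and $g$ is
continuous.
\end{proof}

\begin{theorem}\label{T:char}
For a perfectly normal space $X$, the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $X$ is Ascoli;
\item[\rm(b)] $C_k(X)$ is sequentially complete;
\item[\rm(c)] every lower semicontinuous $k$-continuous function $X\to\R$
is continuous.
\end{enumerate}
\end{theorem}

\begin{proof}
In view of Theorem~\ref{T:seq} and Lemma~\ref{L:lsc}, only the implication
(b)$\Rightarrow$(c) remains. Let $g$ be as in (c). Composing it with an
increasing homeomorphism of $\R$ onto $(0,1)$, we may assume that $0<g<1$.
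For each rational $r\in(0,1)$, perfect normality provides a continuous
function $v_r\geq0$ with $\{v_r>0\}=\{g>r\}$. Then $g$ is the supremum of
the countably many continuous functions $\min(r,nv_r)$. Taking finite
maxima, we obtain an increasing sequence of continuous functions with
limit $g$. By Dini's theorem this sequence is Cauchy in $C_k(X)$, so $g$
is continuous.
\end{proof}

\section{Ascoli spaces that are $k_\R$-spaces}

To pass from sequential completeness to completeness we need to
approximate $k$-continuous functions by sequences of continuous ones. We
first check that property (S2) extends from open to sequentially open
sets.

\begin{lemma}\label{L:swallow}
Let $A$ be a sequentially closed subset of a $k$-semistratifiable space
$X$. There is an increasing sequence of sets $L_n\subset X\setminus A$,
closed in $X$, such that every compact subset of $X\setminus A$ lies in
some $L_n$.
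\end{lemma}

\begin{proof}
We may assume that $A\neq\emptyset$. Put
$L_n=\bigcap_{a\in A}F(n,X\setminus\{a\})$. Suppose that a compact set
$K\subset X\setminus A$ lies in no $L_n$, and choose $y_n\in K$ and
$a_n\in A$ with $y_n\notin F(n,X\setminus\{a_n\})$. By (S2), points of $X$
are $G_\delta$-sets, so $K$ is first countable. Hence there is an infinite
set $N\subset\omega$ such that $(y_n)_{n\in N}$ converges to some
$y\in K$.

Let $U$ be an open neighbourhood of $y$. By (S2), we have $y_n\in F(n,U)$
for all sufficiently large $n\in N$. For such $n$, condition (S1) shows
that $U\not\subset X\setminus\{a_n\}$, that is, $a_n\in U$. Therefore
$(a_n)_{n\in N}$ converges to $y$ as well. This gives $y\in A\cap K$, a
contradiction.
\end{proof}

\begin{proposition}\label{P:approx}
Let $X$ be a normal $k$-semistratifiable space. For every $k$-continuous
function $f\colon X\to[0,1]$ there is a sequence of continuous functions
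converging to $f$ uniformly on compact sets.
\end{proposition}

\begin{proof}
For each rational $r\in(0,1]$, the sets $\{f\geq r\}$ and $\{f\leq r\}$
are sequentially closed. Let
\[
L(n,r)\subset\{f<r\}\quad\text{and}\quad M(n,r)\subset\{f>r\}
\]
be the corresponding closed sets given by Lemma~\ref{L:swallow}. Put
$R_n=\{j/n!: 1\leq j\leq n!\}$. For $r\in R_n$, Urysohn's lemma yields a
continuous function $u_{n,r}\colon X\to[0,1]$ which equals $1$ on $M(n,r)$
and vanishes on $L(n,s)$ for every $s\in R_n$ with $s\leq r$. Define
\[
f_n=\max_{r\in R_n}\,r\,u_{n,r}.
\]
Then $f_n$ is continuous, $0\leq f_n\leq1$, and for each $s\in R_n$ we
have
\begin{equation}\label{E:fn}
f_n\leq s\ \text{ on } L(n,s),\qquad f_n\geq s\ \text{ on } M(n,s).
\end{equation}

Fix a compact set $K\subset X$ and an integer $m\geq1$. Since $f\res K$ is
continuous, for all sufficiently large $n\geq m$ and all $j=1,\dots,m$ we
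have
\[
K\cap\{f\leq\tfrac{j-1}{m}\}\subset L(n,\tfrac jm)
\quad\text{and}\quad
K\cap\{f\geq\tfrac{j+1}{m}\}\subset M(n,\tfrac jm).
\]
Take such an $n$ and a point $x\in K$. If $j$ is the least integer with
$(j-1)/m\geq f(x)$, then $f_n(x)\leq j/m<f(x)+2/m$; the first inequality
follows from \eqref{E:fn} when $j\leq m$ and is trivial otherwise.
Likewise, if $j$ is the greatest integer with $(j+1)/m\leq f(x)$, then
$f_n(x)\geq j/m>f(x)-2/m$. Thus $|f_n-f|<2/m$ on $K$.
\end{proof}

\begin{theorem}\label{T:kR}
A normal $k$-semistratifiable space is Ascoli if and only if it is a
$k_\R$-space.
\end{theorem}

\begin{proof}
Let $X$ be such a space and suppose that it is Ascoli. By
Proposition~\ref{P:approx} and Theorem~\ref{T:seq}, every $k$-continuous
function $X\to[0,1]$ is continuous. As $\R$ is homeomorphic to $(0,1)$, it
follows that $X$ is a $k_\R$-space. The converse is part of
Lemma~\ref{L:lsc}.
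\end{proof}

Michael \cite{Mi73} proved that a $\sigma$-compact $\aleph_0$-space which
is a $k_\R$-space is a $k$-space. We can now weaken his hypothesis.

\begin{corollary}
Every $\sigma$-compact Ascoli $\aleph_0$-space is a $k$-space.
\end{corollary}

\section{Countable Ascoli groups that are not $k_\R$-spaces}

As in \cite{GOR}, our group will be a countable subgroup of some $\Z_2^Z$
that contains a dense $\kappa$-Fr\'echet--Urysohn subgroup $H$. In
\cite{GOR}, the group $H$ is Fr\'echet--Urysohn and comes from an
uncountable $\gamma$-set, whose existence cannot be proved in ZFC. We
work instead with the following condition, modelled on Sakai's property
$(\kappa)$ \cite{Sak}.

Call a subgroup $H$ of $\Z_2^Z$ \emph{rich} if there are sets
$D(z,k)\subset Z$, for $z\in Z$ and $k\in\omega$, with these properties:
\begin{enumerate}
\item[(R1)] for each $z$, the sets $D(z,k)$ decrease with $k$ and have
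empty intersection;
\item[(R2)] for all $z$ and $k$, some element of $H$ agrees with
$\one_{\{z\}}$ outside $D(z,k)$;
\item[(R3)] for every sequence $(F_n)$ of pairwise disjoint finite subsets
of $Z$, there are an infinite set $N\subset\omega$ and numbers
$k_n\in\omega$ such that the sets $D_n=\bigcup_{z\in F_n}D(z,k_n)$, where
$n\in N$, form a point-finite family.
\end{enumerate}

\begin{lemma}\label{L:rich}
Let $H$ be a countable rich subgroup of $\Z_2^Z$, and suppose that
$g\in\Z_2^Z$ is not the limit of any sequence in $H$. Then the group
$G=H\cup(g+H)$ is $\kappa$-Fr\'echet--Urysohn and is not a $k_\R$-space.
\end{lemma}

\begin{proof}
By homogeneity, the first assertion will follow if we show that every open
set $W\subset\Z_2^Z$ with $0\in\overline W$ contains a sequence of
elements of $H$ converging to $0$. Starting with $E_{-1}=\emptyset$,
choose recursively points $w_n\in W$ and finite sets $E_n\supset E_{n-1}$
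such that $w_n$ vanishes on $E_{n-1}$ and $W$ contains every element that
agrees with $w_n$ on $E_n$. The sets $F_n=\{z\in E_n: w_n(z)=1\}$ are
pairwise disjoint. Let $N$, $k_n$, and $D_n$ be as in (R3). By (R1), we
may increase each $k_n$ so that $D_n\cap E_n=\emptyset$.

For $n\in N$, adding up the elements given by (R2), we find $h_n\in H$
which agrees with $\one_{F_n}$ outside $D_n$. Then $h_n$ agrees with $w_n$
on $E_n$, so $h_n\in W$. Also, $h_n$ vanishes outside $F_n\cup D_n$, and
these sets form a point-finite family. Hence $(h_n)_{n\in N}$ converges
to~$0$.

For the second assertion, note that no sequence in $H$ converges to a
point $g+h$ with $h\in H$, as its translate by $h$ would converge to $g$.
Thus $H$ and its complement $g+H$ are both sequentially closed in $G$.
Compact subsets of the countable space $G$ are metrizable, so $\one_H$ is
$k$-continuous on $G$. On the other hand, (R1) and (R2) imply that the
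closure of $H$ contains all the elements $\one_{\{z\}}$, which generate a
dense subgroup of $\Z_2^Z$. So $H$ is a proper dense subset of $G$, and
$\one_H$ is discontinuous.
\end{proof}

We now find $H$ and $g$ in each of the cases $\bb<\dd$ and $\bb=\dd$. Both
times (R3) is verified by the method that goes back to Rothberger
\cite{Rot}: an initial segment of a sequence of length $\bb$ is handled by
domination, and the remaining points are controlled by a single term of
the sequence.

In the first case we use an unbounded tower together with the finite sets.
Spaces of this form were studied in \cite{OT}, and the existence of
unbounded towers under $\bb<\dd$ is known (see \cite{MTZ}). We include the
short argument.

\begin{proposition}\label{P:less}
If $\bb<\dd$, then there are $Z$, $H$, and $g$ as in Lemma~\ref{L:rich}.
\end{proposition}

\begin{proof}
Take an unbounded $<^*$-increasing sequence $(f_\alpha)_{\alpha<\bb}$ of
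nondecreasing functions in $\omega^\omega$. It is not cofinal, so there is
a nondecreasing $d\in\omega^\omega$ for which all the sets
\[
T_\alpha=\{n\in\omega: f_\alpha(n)<d(n)\}
\]
are infinite. Clearly, $T_\beta\setminus T_\alpha$ is finite if
$\alpha\leq\beta$.
\smallskip

\textbf{Claim.} If $(I_n)$ is a point-finite sequence of finite subsets of
$\omega$, then for all sufficiently large $\alpha<\bb$ the set $T_\alpha$
misses $I_n$ for infinitely many $n$.
\smallskip

\textit{Proof of the Claim.} It suffices to find one such $\alpha$, since
a finite set meets only finitely many $I_n$. Suppose that each $T_\alpha$
meets almost all $I_n$. Passing to a subsequence, we may assume that
$I_n\neq\emptyset$ and $\min I_n\geq n$. Given $\alpha$, for every large
$n$ we can pick $m\in T_\alpha\cap I_n$, and then
\[
f_\alpha(n)\leq f_\alpha(m)<d(m)\leq d(\max I_n).
\]
This contradicts unboundedness and proves the Claim.
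\smallskip

Applying the Claim to singletons, we see that for each infinite
$z\subset\omega$ the set $z\setminus T_\alpha$ is infinite for all
sufficiently large $\alpha$.

Let $\Fin$ be the family of finite subsets of $\omega$, and consider
$Z=\Fin\cup\{T_\alpha:\alpha<\bb\}$ as a subset of the Cantor set
$\mathcal P(\omega)$. Let $H$ be the countable group of all functions
$\one_{C\cap Z}$ with $C$ clopen in $\mathcal P(\omega)$. Put
$g=\one_{\Fin}$ and
\[
D(z,k)=\{y\in Z\setminus\{z\}: y\cap[0,k)=z\cap[0,k)\}.
\]
Conditions (R1) and (R2) are evident.

To verify (R3), let $(F_n)$ be given and put
$I_n=\{\max z: z\in F_n\cap\Fin,\ z\neq\emptyset\}$. Only finitely many
sets have a given maximum, so $(I_n)$ is point-finite. By the Claim and
the regularity of $\bb$, there is $\gamma<\bb$ such that
\[
N=\{n\in\omega: \emptyset\notin F_n,\ T_\gamma\cap I_n=\emptyset\}
\]
is infinite and $z\setminus T_\gamma$ is infinite for every infinite
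$z\in\bigcup_nF_n$. For $n\in N$ and $z\in F_n$, choose
$m(z)\in z\setminus T_\gamma$ so that $m(z)=\max z$ if $z$ is finite, and
$m(z)\geq n$ otherwise. The function $z\mapsto m(z)$ is finite-to-one.

The set $Z_0=\Fin\cup\{T_\beta:\beta<\gamma\}$ has cardinality less than
$\bb$. For $y\in Z_0$, let $d_y(n)$ be the least $k$ with
$y\notin\bigcup_{z\in F_n}D(z,k)$. Choose a sequence $(k_n)$ which
eventually dominates every $d_y$ and satisfies $k_n>m(z)$ for $n\in N$ and
$z\in F_n$. Then each point of $Z_0$ lies in only finitely many $D_n$. If
$\beta\geq\gamma$ and $T_\beta\in D(z,k_n)$, where $n\in N$ and
$z\in F_n$, then $m(z)$ belongs to the finite set
$T_\beta\setminus T_\gamma$. This leaves finitely many possibilities for
$z$, and hence for $n$. Thus $H$ is rich.

Finally, suppose that $\one_{C_n\cap Z}\to g$ for some clopen sets $C_n$.
The compact sets $K_m=\mathcal P(\omega)\setminus\bigcup_{n\geq m}C_n$
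increase with $m$ and are disjoint from $\Fin$, and each $T_\alpha$
belongs to one of them. By compactness, there is a finite set
$J_m\subset\omega\setminus[0,m)$ that meets every member of $K_m$. Then
each $T_\alpha$ meets almost all $J_m$, contrary to the Claim.
\end{proof}

In the second case we use a strongly dominating family of branches of the
tree $\omega^{<\omega}$. The splitting property of such families that we
need is familiar from the theory of Laver trees \cite{GRSS}.

\begin{proposition}\label{P:equal}
If $\bb=\dd$, then there are $Z$, $H$, and $g$ as in Lemma~\ref{L:rich}.
\end{proposition}

\begin{proof}
Let $\{\varphi_\alpha:\alpha<\bb\}$ be $\leq^*$-cofinal in the set of all
functions $\omega^{<\omega}\to\omega$. We construct
$f_\alpha\in\omega^\omega$, for $\alpha<\bb$, by recursion. Having chosen
$b_\alpha\in\omega^\omega$ with $f_\beta\leq^*b_\alpha$ for all
$\beta<\alpha$, define the values of $f_\alpha$ successively by
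\[
f_\alpha(k)=1+\max\{b_\alpha(k),\varphi_\alpha(f_\alpha\res k)\}.
\]
Thus $f_\beta<^*f_\alpha$ if $\beta<\alpha$.

Fix a function $j\colon\omega\to\omega\setminus\{0\}$ which takes every
positive value infinitely often. Put $Z=\bb\times\omega$. For
$s\in\omega^{<\omega}$ of length $|s|$, let $e_s\in\Z_2^Z$ be the
characteristic function of the set
\[
\{\alpha<\bb: s\subset f_\alpha\}\times\{0,j(|s|)\}.
\]
Let $H$ be the countable group generated by the elements $e_s$, and let
$g$ be the characteristic function of $\bb\times(\omega\setminus\{0\})$.
\smallskip

\textbf{Claim 1.} The group $H$ is rich.
\smallskip

\textit{Proof of Claim 1.} For $z=(\alpha,i)\in Z$, put
\[
D(z,k)=\{(\alpha,l): l\geq k\}\cup
\{(\beta,l)\in Z:\beta\neq\alpha,\ f_\beta\res k=f_\alpha\res k\}.
\]
The functions $f_\alpha$ are distinct, so (R1) holds. Choose $p\geq k$
with $j(p)\geq k$. Outside $D(z,k)$, the element $e_{f_\alpha\res p}$
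agrees with $\one_{\{(\alpha,0)\}}$. If $i\geq1$, choose also $q\geq k$
with $j(q)=i$. Then $e_{f_\alpha\res p}+e_{f_\alpha\res q}$ agrees with
$\one_{\{(\alpha,i)\}}$ outside $D(z,k)$. This proves (R2).

We verify (R3) with $N=\omega$. Let $A_n$ be the set of first coordinates
of the points of $F_n$, and take $\gamma<\bb$ greater than all elements of
$\bigcup_nA_n$. Choose $m_n\geq n$ such that $f_\alpha(m_n)<f_\gamma(m_n)$
for every $\alpha\in A_n$. For $\beta<\bb$, let $d_\beta(n)$ be the least
$k$ such that $f_\beta\res k\neq f_\alpha\res k$ for all
$\alpha\in A_n\setminus\{\beta\}$. If $\beta\geq\gamma$, then
$f_\beta(m_n)\geq f_\gamma(m_n)$ for large $n$, and so
$d_\beta(n)\leq m_n+1$ for large $n$. Since $|\gamma|<\bb$, there is a
sequence $(k_n)$ with $k_n>m_n$ which eventually dominates $d_\beta$ for
each $\beta<\gamma$, and therefore for each $\beta<\bb$. A point
$(\beta,l)$ lies outside $D_n$ as soon as $k_n\geq d_\beta(n)$ and
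$k_n>l$. This proves Claim~1.
\smallskip

\textbf{Claim 2.} No sequence in $H$ converges to $g$.
\smallskip

\textit{Proof of Claim 2.} Suppose that $h_n\to g$, where
$h_n=\sum_{s\in S_n}e_s$ and the sets $S_n\subset\omega^{<\omega}$ are
finite. Note that $h_n(\beta,0)$ is the parity of the number of initial
segments of $f_\beta$ that belong to $S_n$. The sets
\[
B_r=\{\beta<\bb: h_n(\beta,0)=0\text{ for all }n\geq r\},
\quad r\in\omega,
\]
cover $\bb$. For $s\in\omega^{<\omega}$, put
\[
M_r(s)=\{m\in\omega: s^\frown m\subset f_\beta
\text{ for some }\beta\in B_r\}.
\]
Let $\theta_r(s)=\max M_r(s)$ if $M_r(s)$ is finite and nonempty, and
$\theta_r(s)=0$ otherwise. There is $\alpha<\bb$ such that
$\theta_r\leq^*\varphi_\alpha$ for all $r$. Fix $r$ with $\alpha\in B_r$.
For every large $k$, the number $f_\alpha(k)$ belongs to
$M_r(f_\alpha\res k)$ and exceeds $\theta_r(f_\alpha\res k)$. Hence there
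is $k_0$ such that $M_r(f_\alpha\res k)$ is infinite for all $k\geq k_0$.

Let $n\geq r$ and $k\geq k_0$, and write $s=f_\alpha\res k$. As $S_n$ is
finite, we can find $m\in M_r(s)$ such that no member of $S_n$ has
$s^\frown m$ as an initial segment. Take $\beta\in B_r$ with
$s^\frown m\subset f_\beta$. The equality $h_n(\beta,0)=0$ now says that
the set
\[
\{l\leq k: f_\alpha\res l\in S_n\}
\]
has an even number of elements. Comparing consecutive values of $k$, we
conclude that $f_\alpha\res l\notin S_n$ whenever $l>k_0$ and $n\geq r$.

Choose $i\notin\{0,j(0),\dots,j(k_0)\}$. The value $h_n(\alpha,i)$ is the
parity of the number of those $l$ for which $j(l)=i$ and
$f_\alpha\res l\in S_n$, so $h_n(\alpha,i)=0$ for all $n\geq r$. But
$g(\alpha,i)=1$. This contradiction proves Claim~2 and the proposition.
\end{proof}

\begin{theorem}\label{T:group}
There is a countable precompact Boolean group which is
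$\kappa$-Fr\'echet--Urysohn and Ascoli, but is not a $k_\R$-space.
\end{theorem}

\begin{proof}
Since $\bb\leq\dd$, one of Propositions~\ref{P:less} and~\ref{P:equal}
applies. The group $G$ of Lemma~\ref{L:rich} is a countable subgroup of
the compact Boolean group $\Z_2^Z$, and it is Ascoli by Lemma~\ref{L:lsc}.
\end{proof}

\section{Sequentially Ascoli spaces that are not Ascoli}

For a subset $A$ of $\N=\{1,2,\dots\}$, let $\mu(A)=\sum_{n\in A}1/n$. In
this section $E$ denotes the set $\{A\subset\N:\mu(A)<\infty\}$ with the
separable metric $\mu(A\triangle B)$. This is a standard model of the
complete Erd\H{o}s space. We denote by $X$ the same set with the topology
whose base consists of the clopen subsets of $E$. The corresponding
topology on Erd\H{o}s's original space was considered in \cite{Osi}.

The spaces $X$ and $E$ have the same clopen sets. Among them are the sets
$\{A: n\in A\}$, which separate points. So $X$ is Hausdorff and
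zero-dimensional, and it is cosmic as a continuous image of $E$.

Our first lemma is Erd\H{o}s's argument \cite{Erd}. The second is close to
what Schr\"oder \cite{Sch} proved for a similar subspace of $\ell_1$.

\begin{lemma}\label{L:unb}
The function $\mu$ is unbounded on every neighbourhood of $\emptyset$
in~$X$.
\end{lemma}

\begin{proof}
Suppose that $\mu$ is bounded on a clopen set $C\ni\emptyset$. Put
$A_0=\emptyset$. Let $A_n=A_{n-1}\cup\{n\}$ if this set belongs to $C$,
and $A_n=A_{n-1}$ otherwise. Then $A=\bigcup_nA_n$ is a point of $E$, and
both $A_n$ and $A_{n-1}\cup\{n\}$ converge to $A$ in $E$. Since $C$ is
closed, $A\in C$. Since $C$ is open, $A_{n-1}\cup\{n\}\in C$ for large
$n$. Hence $A$ is cofinite in $\N$, which contradicts $\mu(A)<\infty$.
\end{proof}

\begin{lemma}\label{L:same}
The identity mapping $X\to E$ is $k$-continuous. Consequently, $X$ is an
$\aleph_0$-space.
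\end{lemma}

\begin{proof}
Compact subsets of $X$ are metrizable, so it suffices to check sequential
continuity. Suppose that $A_k\to A$ in $X$ but not in $E$. The mapping
$B\mapsto B\triangle A$ is an isometry of $E$ and hence a homeomorphism of
$X$. We may therefore assume that $A=\emptyset$ and, passing to a
subsequence, that $\mu(A_k)>\varepsilon>0$ for all $k$. Choose finite sets
$B_k\subset A_k$ with $\mu(B_k)>\varepsilon$. As $\min A_k\to\infty$, we
may also assume that the sets $B_k$ are pairwise disjoint.

The sets $C_k=\{B\in E: B_k\subset B\}$ are clopen. If the ball of radius
$\varepsilon/2$ about a point $B$ meets $C_k$, then
$\mu(B\cap B_k)>\varepsilon/2$, and this can happen for only finitely many
$k$. So $(C_k)$ is locally finite in $E$ and $\bigcup_kC_k$ is clopen.
This set contains every $A_k$ and does not contain $\emptyset$, a
contradiction.

It follows that every compact subset of $X$ is compact in $E$. Hence a
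countable base of $E$ is a $k$-network for $X$.
\end{proof}

\begin{lemma}\label{L:nofan}
Every compact-finite family of closed subsets of $X$ is locally finite
in~$X$.
\end{lemma}

\begin{proof}
Such a family is compact-finite in the metric space $E$, hence locally
finite in $E$. Since $E$ is separable, only countably many of its members
are nonempty. So it is enough to consider a sequence $(F_n)_{n\in\omega}$.

Enumerate as $(N_i)_{i\in\omega}$ the closed balls of $E$ whose radii are
positive rationals and whose centres are finite sets. These balls are
closed in $X$, because the condition $\mu(A\triangle B)\leq r$ is the
conjunction of the clopen conditions $\mu((A\triangle B)\cap[1,m])\leq r$.
In a zero-dimensional Lindel\"of space, disjoint closed sets can be
separated by a clopen set \cite[Section~6.2]{Eng}. So there is a clopen
set $C_n\supset F_n$ which misses every $N_i$ with $i\leq n$ and
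$N_i\cap F_n=\emptyset$.

Each point of $E$ has a neighbourhood $N_i$ in $E$ that meets only
finitely many $F_n$, and therefore only finitely many $C_n$. Thus $(C_n)$
is locally finite in $E$. Given $A\in X$, the union of those $C_n$ that do
not contain $A$ is then clopen. Its complement is a neighbourhood of $A$
in $X$ meeting only finitely many $F_n$.
\end{proof}

\begin{theorem}\label{T:Erdos}
The $\aleph_0$-space $X$ is sequentially Ascoli but not Ascoli.
\end{theorem}

\begin{proof}
Let $f_n\to f$ in $C_k(X)$ and $\varepsilon>0$. The closed sets
$\{|f_n-f|\geq\varepsilon\}$ form a compact-finite family. By
Lemma~\ref{L:nofan}, each point has a neighbourhood on which
$|f_n-f|<\varepsilon$ for all but finitely many $n$. Hence $(f_n)$ is
equicontinuous, and $X$ is sequentially Ascoli.

The function $\mu$ is $k$-continuous on $X$ by Lemma~\ref{L:same} and
discontinuous by Lemma~\ref{L:unb}. So $X$ is not a $k_\R$-space, and
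Theorem~\ref{T:kR} shows that it is not Ascoli.
\end{proof}

\section{Problem section}

We end with three questions that our arguments leave open. Normality
enters the proof of Theorem~\ref{T:kR} only through Urysohn's lemma in
Proposition~\ref{P:approx}.

\begin{problem}
Is every Ascoli $\aleph$-space, normal or not, a $k_\R$-space?
\end{problem}

The proof of Lemma~\ref{L:key} is confined to suprema of countably many
continuous functions. A positive answer to the next question would
strengthen Theorem~\ref{T:seq}.

\begin{problem}
Let $X$ be an Ascoli space. Is every precompact subset of $C_k(X)$
equicontinuous?
\end{problem}

Our last question asks for a smaller example than the one in
Theorem~\ref{T:Erdos}.

\begin{problem}
Is there a $\sigma$-compact cosmic space which is sequentially Ascoli but
not Ascoli?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Ban} T.~Banakh, \emph{Fans and their applications in General
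Topology, Functional Analysis and Topological Algebra}, arXiv:1602.04857.

\bibitem{BG} T.~Banakh and S.~Gabriyelyan, \emph{On the $C_k$-stable
closure of the class of (separable) metrizable spaces}, Monatsh. Math.
\textbf{180} (2016), 39--64.

\bibitem{Bla} A.~Blass, \emph{Combinatorial cardinal characteristics of
the continuum}, Handbook of Set Theory, Springer, 2010, pp.~395--489.

\bibitem{Eng} R.~Engelking, \emph{General Topology}, Heldermann, Berlin,
1989.

\bibitem{Erd} P.~Erd\H{o}s, \emph{The dimension of the rational points in
Hilbert space}, Ann. of Math. (2) \textbf{41} (1940), 734--736.

\bibitem{Gab1} S.~Gabriyelyan, \emph{Topological properties of spaces of
Baire functions}, J. Math. Anal. Appl. \textbf{478} (2019), 1085--1097.

\bibitem{Gab2} S.~Gabriyelyan, \emph{Ascoli and sequentially Ascoli
spaces}, Topology Appl. \textbf{285} (2020), 107401; arXiv:2004.00075.

\bibitem{GGKZ} S.~Gabriyelyan, J.~Greb\'{\i}k, J.~K\c{a}kol, and
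L.~Zdomskyy, \emph{Topological properties of function spaces over ordinal
spaces}, Rev. R. Acad. Cienc. Exactas F\'{\i}s. Nat. Ser. A Mat.
\textbf{111} (2017), 1157--1161.

\bibitem{GKP} S.~Gabriyelyan, J.~K\c{a}kol, and G.~Plebanek, \emph{The
Ascoli property for function spaces and the weak topology of Banach and
Fr\'echet spaces}, Studia Math. \textbf{233} (2016), 119--139.

\bibitem{GOR} S.~Gabriyelyan, A.~V. Osipov, and E.~Reznichenko, \emph{On
$\kappa$-Fr\'echet--Urysohn topological groups}, arXiv:2602.04647.

\bibitem{GR} S.~Gabriyelyan and E.~Reznichenko, \emph{On $k_\R$-spaces and
$s_\R$-spaces}, arXiv:2506.15206.

\bibitem{GRSS} M.~Goldstern, M.~Repick\'y, S.~Shelah, and O.~Spinas,
\emph{On tree ideals}, Proc. Amer. Math. Soc. \textbf{123} (1995),
1573--1581.

\bibitem{Gru} G.~Gruenhage, \emph{Generalized metric spaces}, Handbook of
Set-Theoretic Topology, North-Holland, 1984, pp.~423--501.

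\bibitem{Lut} D.~J. Lutzer, \emph{Semimetrizable and stratifiable spaces},
General Topology Appl. \textbf{1} (1971), 43--48.

\bibitem{Mi66} E.~Michael, \emph{$\aleph_0$-spaces}, J. Math. Mech.
\textbf{15} (1966), 983--1002.

\bibitem{Mi73} E.~Michael, \emph{On $k$-spaces, $k_R$-spaces and $k(X)$},
Pacific J. Math. \textbf{47} (1973), 487--498.

\bibitem{MTZ} A.~W. Miller, B.~Tsaban, and L.~Zdomskyy, \emph{Selective
covering properties of product spaces, II: $\gamma$ spaces}, Trans. Amer.
Math. Soc. \textbf{368} (2016), 2865--2889.

\bibitem{Nob} N.~Noble, \emph{Ascoli theorems and the exponential map},
Trans. Amer. Math. Soc. \textbf{143} (1969), 393--411.

\bibitem{OT} T.~Orenshtein and B.~Tsaban, \emph{Linear $\sigma$-additivity
and some applications}, Trans. Amer. Math. Soc. \textbf{363} (2011),
3621--3637.

\bibitem{Osi} A.~V. Osipov, \emph{A solution to a problem about the
Erd\H{o}s space}, Fund. Math. \textbf{259} (2022), 207--211.

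\bibitem{Rot} F.~Rothberger, \emph{Sur un ensemble toujours de premi\`ere
cat\'egorie qui est d\'epourvu de la propri\'et\'e $\lambda$}, Fund. Math.
\textbf{32} (1939), 294--300.

\bibitem{Sak} M.~Sakai, \emph{Two properties of $C_p(X)$ weaker than the
Fr\'echet Urysohn property}, Topology Appl. \textbf{153} (2006),
2795--2804.

\bibitem{Sch} M.~Schr\"oder, \emph{The sequential topology on
$\N^{\N^{\N}}$ is not regular}, Math. Structures Comput. Sci. \textbf{19}
(2009), 943--957.

\end{thebibliography}

\end{document}
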